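\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\begin{document}

\title{Analyticity of the Free Energy for Long-Range Riesz Gases at High Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Riesz gas, a system of classical particles in a neutralizing background which repel each other through the non-integrable potential $|x|^{-s}$, has no phase transition at high temperature. In every dimension $d$, and for every positive $s$ with $d-2\le s<d$, the free energy is an analytic function of the temperature. The same expansion shows that density correlations are summable, which rules out crystalline order.
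\end{abstract}

\section{Introduction and Results}

We study the Riesz gas in $d$ dimensions. It consists of identical classical particles with pair potential $|x|^{-s}$, placed in a uniform background of opposite charge. We assume
\begin{equation}\label{eq:range}
d-2\le s<d,\qquad s>0 .
\end{equation}
This range contains the Coulomb gas for $d\ge3$, the classical electron gas confined to a plane ($d=2$, $s=1$), and the one-dimensional gases with $0<s<1$.

Such a gas is expected to be a fluid at high temperature, with an analytic free energy; see the review \cite{Le}. For $s>d$ this follows from the convergence of the Mayer series \cite{Ru}. For $s<d$ the Mayer coefficients diverge, and one has to exhibit screening. This has been done for the Coulomb potential. Brydges \cite{Br} and Brydges and Federbush \cite{BF80} proved Debye screening in three dimensions, Imbrie \cite{Im} extended their result to jellium, and Yang \cite{Ya} treated two dimensions. A fluid phase for the two-dimensional one-component plasma is the subject of the recent paper \cite{BL}. The classical proofs use that the inverse of the Coulomb potential is a local operator. For $s>d-2$ it is not, and correlations do not decay exponentially \cite{AM}. In that range one knows a large deviation principle \cite{LS}, local laws and fluctuation estimates \cite{PS}, and DLR equations when $s>d-1$ \cite{DV}. For $d=1$, Boursier \cite{Bou} proved convergence of the point process and decay of gap correlations at all temperatures. The phase diagram for general $d$ and $s$ is described as largely open in \cite{DLP}. To our knowledge, for $s>d-2$ analyticity of the free energy was not known on any interval of temperatures, in any dimension.

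Here we prove it at high temperature in the whole range \eqref{eq:range}. We also show that the cumulants of the density are summable, uniformly in the volume.

The method comes from the work of Abdesselam and Hasler \cite{AH} on the massless Nelson model. They map their problem to a gas of intervals with a positive semidefinite interaction and expand with the forest formula of Brydges, Kennedy, Abdesselam and Rivasseau (BKAR). Two observations let them do without a spectral gap. First, the interpolation points of the formula are convex combinations of partitions, so positivity survives the interpolation. Second, the cost of attaching branches to a long interval is proportional to its length, and is paid by the weight of that interval.

We map the Riesz gas to a gas of contours and polymers which interact through a Gaussian field with power-law covariance. The contours take the place of the intervals. The first observation becomes Lemma~\ref{lem:stab}, which controls all large fields and all contours at once. The second becomes \eqref{eq:profile}, which bounds the cost of attaching branches to a contour by its energy.

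Several other ingredients are borrowed. The sum over the minima of the sine-Gordon action and the translation of the field are due to \cite{Br,BF80}, and the norm on functionals is of the type used in \cite{BY}. Multiscale contours for long-range interactions go back to \cite{FS}; see also \cite{ABEH,BC}. Ours are built from iterated medians, in the spirit of the coarse graining in \cite{GKK}.

We now define the model. Put $\sigma=d-s\in(0,2]$, and let $c_{d,s}|\xi|^{-\sigma}$ be the Fourier transform of $|x|^{-s}$. On the cubic torus $\mathbb{T}_N$ of volume $N$ the periodic Riesz potential is
\[
v_N(x)=\frac{c_{d,s}}{N}\sum_{\xi\ne0}|\xi|^{-\sigma}e^{i\xi\cdot x},
\]
where $\xi$ runs over the dual lattice. Omitting $\xi=0$ accounts for the background. For $\re\beta>0$ and a bounded measurable $w:\mathbb{T}_N\to\mathbb{C}$ let
\[
Z_N(\beta,w)=\frac1{N!}\int_{\mathbb{T}_N^N}\exp\Big(-\beta\sum_{i<j}v_N(x_i-x_j)+\sum_i w(x_i)\Big)\,dx .
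\]
By scaling, nothing is lost in fixing the density to be one.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. There is $\beta_0=\beta_0(d,s)>0$ with the following property. For every $\beta_*\in(0,\beta_0)$ there are $\epsilon_*>0$ and $C_*,N_*<\infty$ such that, for $N\ge N_*$, $|\beta-\beta_*|<\epsilon_*$ and $\|w\|_\infty<\epsilon_*$,
\begin{equation}\label{eq:main1}
e^{-C_*N}\le|Z_N(\beta,w)|\le e^{C_*N}.
\end{equation}
If also $\|w'\|_\infty<\epsilon_*$, and $w'=w$ outside a ball of radius one, then
\begin{equation}\label{eq:main2}
|Z_N(\beta,w')|\le e^{C_*}|Z_N(\beta,w)| .
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rep} and Lemmas~\ref{lem:contour} and~\ref{lem:polymer} express $Z_N$ through a gas of contours and polymers. Proposition~\ref{prop:exp} derives \eqref{eq:main1} and \eqref{eq:main2} from the key estimate \eqref{eq:key}, which is proved in Subsection~\ref{sec:key}.
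\end{proof}

The free energy is $f(\beta)=-\lim_{N\to\infty}(\beta N)^{-1}\log Z_N(\beta,0)$. For the existence of the limit see \cite[Sec.~IV]{Le}. We do not use it, since our argument applies to the limit along any subsequence. For a bounded function $g$ write $\mathcal{N}(g)=\sum_i g(x_i)$.

\begin{theorem}\label{thm:cor}
Assume \eqref{eq:range}.
\begin{itemize}
\item[(a)] The free energy $f$ is real analytic on $(0,\beta_0)$.
\item[(b)] For each $\beta\in(0,\beta_0)$ there is $C_\beta$ such that the following holds in the Gibbs measure, for all large $N$. If $|g_0|,|g|\le1$ and $g_0$ is supported in a ball of radius one, then the joint cumulant of $\mathcal{N}(g_0)$ and $l\ge1$ copies of $\mathcal{N}(g)$ is at most $C_\beta^l\,l!$ in modulus. Moreover, the structure factor is bounded:
\[
\frac1N\,\E\Big|\sum_j e^{i\xi\cdot x_j}\Big|^2\le C_\beta\qquad\text{for all }\xi\ne0\text{ in the dual lattice}.
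\]
\end{itemize}
\end{theorem}

Theorem~\ref{thm:cor} is deduced from Theorem~\ref{thm:main} in Section~\ref{sec:cor}.

\begin{remark}
The results are new for $s>d-2$. For $d=3$, $s=1$ they are a periodic, canonical counterpart of \cite{Im}, without the exponential decay obtained there. We do not treat $s\le0$ or $s<d-2$, and we do not prove uniqueness of solutions of the DLR equations.
\end{remark}

\section{Forests and Positivity}

For a partition of $[r]=\{1,\dots,r\}$, consider the matrix with $u_{ij}=1$ if $i,j$ are in the same block and $u_{ij}=0$ otherwise. Let $\mathcal{U}_r$ be the convex hull of these partition matrices. It is a polytope with nonempty interior in the coordinates $(u_{ij})_{i<j}$, and its elements are positive semidefinite.

Let $\mathfrak{F}$ be a forest on $[r]$ and $t\in[0,1]^{\mathfrak{F}}$. For $i\neq j$ let $u(\mathfrak{F},t)_{ij}$ be the minimum of $t$ along the path from $i$ to $j$, or zero if there is no path. The BKAR formula \cite{BK,AR} states that for every smooth function $I$ on $\mathcal{U}_r$
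\begin{equation}\label{eq:bkar}
I(\mathbf 1)=\sum_{\mathfrak{F}}\int_{[0,1]^{\mathfrak{F}}}dt\ (\partial_{\mathfrak{F}}I)(u(\mathfrak{F},t)),\qquad \partial_{\mathfrak{F}}=\prod_{\{i,j\}\in\mathfrak{F}}\frac{\partial}{\partial u_{ij}} .
\end{equation}
Here $\mathbf 1$ has all entries equal to one. As in \cite{AH}, we rely on the fact that
\begin{equation}\label{eq:convex}
u(\mathfrak{F},t)\in\mathcal{U}_r .
\end{equation}
Indeed, $u(\mathfrak{F},t)$ is the average over $\tau\in[0,1]$ of the matrix of the partition into components of $\{e\in\mathfrak{F}:t_e>\tau\}$. Sums over trees will be estimated by the following standard lemma.

\begin{lemma}\label{lem:tree}
Let $\mathfrak m$ be a positive measure, and let $\mathsf e,\mathsf a\ge0$ satisfy $\int\mathsf e(\gamma,\gamma')e^{\mathsf a(\gamma')}d\mathfrak m(\gamma')\le\mathsf a(\gamma)$ for all $\gamma$. Then
\[
\sum_{r\ge1}\frac1{(r-1)!}\sum_{\mathfrak{T}\ \mathrm{tree\ on}\ [r]}\int\prod_{(i,j)\in\mathfrak{T}}\mathsf e(\gamma_i,\gamma_j)\prod_{j=2}^r d\mathfrak m(\gamma_j)\le e^{\mathsf a(\gamma_1)},
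\]
where the edges are oriented away from the vertex $1$.
\end{lemma}

\begin{proof}
Let $S_l(\gamma_1)$ be the contribution of trees of depth at most $l$. Then $S_0=1$ and $S_{l+1}(\gamma)=\exp\int\mathsf e(\gamma,\gamma')S_l(\gamma')\,d\mathfrak m(\gamma')$. By induction $S_l\le e^{\mathsf a}$.
\end{proof}

\section{Functional Integral Representation}

\subsection{Scales and Parameters}

Put $n=(c_{d,s}\beta_*)^{-d/\sigma}$, so that high temperature means large $n$. Write $\beta=\beta_*/(1+\delta)$ and divide all lengths by $n^{1/d}$. The particles now live on a torus $\Lambda$ of volume $N/n$, and we assume $N\ge n$. Their density is $n$. Their pair potential, multiplied by $\beta$, is the kernel of $n^{-1}(1+\delta)^{-1}L^{-1}$ on functions of mean zero, where
\[
L=(-\Delta)^{\sigma/2}.
\]
We identify convolution operators with their kernels. The symbol $\langle\cdot,\cdot\rangle$ denotes the bilinear $L^2$ pairing.

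Fix an integer $m$ with $m\sigma>3d$ and an odd integer $M$ with $M^\sigma\ge4$. The remaining parameters are chosen in this order: $\eta>0$ small, then $n$ large, then a small bound $\delta_1$ on $|\delta|$ and $\|w\|_\infty$. Constants $C,c$ depend only on $d,s$. Constants $C_\eta,c_\eta$ may also depend on $\eta$, and $C_*$ on $\eta$ and $n$. None depends on $N$. We write $o(1)$ for a quantity which can be made arbitrarily small, uniformly in $N$, by the choice of $n$ and then $\delta_1$.

Divide $\Lambda$ into $M^{Jd}$ half-open cubes $b$ of side $a$, where $J\ge1$ is chosen so that $\eta^{1/\sigma}/M<a\le\eta^{1/\sigma}$. Let $|b-b'|$ be the periodic $\ell^\infty$ distance between cubes, in units of $a$. Put $\|f\|_\square=\sum_b\sup_b|f|$. A translate of a cube meets at most $2^d$ cubes, so for a measure $\mu$ of total variation $\|\mu\|$
\begin{equation}\label{eq:amalgam}
\|\mu*f\|_\square\le2^d\|\mu\|\,\|f\|_\square .
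\end{equation}

\subsection{The Short-Range Part}

Define
\[
R=(1+L)^{-1},\qquad K=(1+\eta L)^{-m},\qquad U=\eta\sum_{j=1}^m(1+\eta L)^{-j},\qquad\LL=LK^{-1}.
\]
Then $LU=1-K$ and $LR=1-R$. On $\R^d$ the kernel of $e^{-tL}$ is a positive probability density. For $\sigma<2$ it is comparable to $\min(t^{-d/\sigma},t|x|^{-d-\sigma})$, see \cite{BG}, and for $\sigma=2$ the upper bound still holds. Integrating in $t$ and periodizing, we find that $R$ and $K$ are probability densities on $\Lambda$, that $U\ge0$ has integral $m\eta$, and that
\begin{equation}\label{eq:kernels}
\begin{gathered}
R(x)\le C|x|^{-d-\sigma},\qquad \|K\|_\square\le C_\eta,\qquad R(x),\,U(x)\ge c_\eta\ \text{ for }|x|\le2d,\\
R(x)\ge c(1+|x|)^{-d-\sigma}\ \text{ if }\sigma<2 .
\end{gathered}
\end{equation}
For $|\delta|\le\frac12$ set
\[
v_\delta=\LL^{-1}(1+\delta RK)^{-1},\qquad U_\delta=\frac{U-\delta(1+\delta RK)^{-1}RK(1+U)}{1+\delta},
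\]
with $v_\delta=0$ on constants. A direct computation gives, on functions of mean zero,
\begin{equation}\label{eq:split}
(1+\delta)^{-1}L^{-1}=v_\delta+U_\delta,\qquad v_\delta^{-1}=\LL+\delta(1-R).
\end{equation}
For a bounded real function $\phi$ and $0<z\le2n$ let
\[
\Xi(\phi)=\sum_{l\ge0}\frac{z^l}{l!}\int_{\Lambda^l}\exp\Big(-\frac1n\sum_{i<j}U_\delta(x_i-x_j)+\sum_j(w+i\phi)(x_j)\Big)dx .
\]

\begin{lemma}\label{lem:mayer}
For small $\eta$ there is $\delta_0=\delta_0(\eta)>0$ such that, for $n\ge1$ and $|\delta|,\|w\|_\infty\le\delta_0$,
\[
\Xi(\phi)=\exp\Big(n\sum_{l\ge1}\int_{\Lambda^l}\mu_l^{\delta,w}(x)\,e^{i\sum_j\phi(x_j)}dx\Big).
\]
The kernel $\mu_l^{\delta,w}$ is symmetric, is analytic in $(\delta,w)$, and depends on $w$ only through a factor $e^{\sum_jw(x_j)}$. We have $\mu_1^{\delta,w}=(z/n)e^w$. Moreover $|\mu_l^{\delta,w}|\le\bar\mu_l$, where $\bar\mu_l$ is symmetric, translation invariant, independent of $(\delta,w)$, and
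\begin{equation}\label{eq:mayer}
\int\bar\mu_l(x)\,dx_2\cdots dx_l\le C^l\eta^{l-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|U_\delta-(1+\delta)^{-1}U|\le|\delta|\tilde U$ with $\tilde U=2\sum_{j\ge0}2^{-j}(RK)^{j+1}(1+U)$. By \eqref{eq:amalgam} and \eqref{eq:kernels}, $\|\tilde U\|_\square\le C_\eta$. Consider $l$ points, of which $l_b$ lie in the cube $b$. Since $U\ge c_\eta$ for two points in the same cube,
\[
\sum_{i<j}\tilde U(x_i-x_j)\le C_\eta\sum_bl_b^2\le C_\eta\Big(l+\sum_{i<j}U(x_i-x_j)\Big).
\]
For small $\delta_0$ this gives $\re\sum_{i<j}U_\delta(x_i-x_j)\ge-l$. By convexity the same bound holds with weights $u_{ij}$, $u\in\mathcal{U}_l$, inserted.

Now apply \eqref{eq:bkar} to $\exp(-n^{-1}\sum_{i<j} u_{ij}U_\delta(x_i-x_j))$ and collect connected components. This is the tree form of the Mayer series \cite{BF78}. By \eqref{eq:convex} it gives the stated formula, with
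\[
\bar\mu_l(x)=\frac{(2e^2)^l}{l!}\sum_{\mathfrak{T}\ \mathrm{tree\ on}\ [l]}\ \prod_{\{i,j\}\in\mathfrak{T}}(2U+\delta_0\tilde U)(x_i-x_j).
\]
For small $\delta_0$ the integral of $2U+\delta_0\tilde U$ is at most $3m\eta$. Cayley's formula then gives \eqref{eq:mayer}, and the series converges absolutely for small $\eta$.
\end{proof}

Write $\mu_l=\mu_l^{0,0}$. By \eqref{eq:mayer} and the intermediate value theorem we can fix $z$, with $|z/n-1|\le C\eta$, such that
\begin{equation}\label{eq:tune}
\sum_l l\int\mu_l(x)\,dx_2\cdots dx_l=1 .
\end{equation}
For a function $\chi$ put $S_l=\sum_{j=1}^l\chi(x_j)$. Define a real symmetric convolution operator $G$ by $\langle\chi,G\chi\rangle=\sum_l\int\mu_lS_l^2\,dx$. By \eqref{eq:mayer} and \eqref{eq:tune}, $G=1+G'$ with $\|G'\|\le C\eta$. Finally put
\[
g(S)=n\big(e^{iS/\sqrt n}-1\big)-i\sqrt n\,S+\tfrac12S^2 .
\]
Then \eqref{eq:tune} gives
\begin{equation}\label{eq:expand}
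\begin{split}
\log\Xi(\chi/\sqrt n)-i\sqrt n\int\chi={}&n\sum_l\int\mu_l-\tfrac12\langle\chi,G\chi\rangle+\sum_l\int\mu_l\,g(S_l)\\
&+n\sum_l\int(\mu_l^{\delta,w}-\mu_l)e^{iS_l/\sqrt n}.
\end{split}
\end{equation}

\subsection{The Screened Field}

Define
\[
\CC=(\LL+G)^{-1},\qquad D=1-\CC G,\qquad A=GD+\delta(1-R).
\]
Let $k$ be an integer-valued function which is constant on each cube. Throughout, $h$ stands for $2\pi\sqrt n\,k$. Put
\[
\PP(k)=\sum_{b,b'}(1+|b-b'|)^{-d-\sigma}|k(b)-k(b')| .
\]

\begin{lemma}\label{lem:ops}
For small $\eta$ the following holds.
\begin{itemize}
\item[(a)] $\sum_{b'}\mathsf c(b,b')\le C_\eta$, where $\mathsf c(b,b')=\sup_{x\in b,\,y\in b'}|\CC(x-y)|$.
\item[(b)] Each of $D$ and $A$ is the product of $1-R$ with a measure of total variation at most $C$. As quadratic forms, $GD\ge\frac13(1-R)$.
\item[(c)] $\langle h,(1-R)h\rangle\ge c_\eta n\PP(k)$ and $\|(1-R)h\|_\square\le C_\eta\sqrt n\,\PP(k)$.
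\end{itemize}
\end{lemma}

\begin{proof}
Put $E=R(1-GK)=U(1-R)-RG'K$, so that $\|E\|\le C\eta\le\frac12$. Since $L+GK=(1+L)(1-E)$,
\[
\CC=KR(1-E)^{-1},\qquad D=(1-R)(1-E)^{-1}.
\]
This proves (a) and (b). For (c) use
\[
\langle h,(1-R)h\rangle=\frac12\iint R(x-y)(h(x)-h(y))^2\,dx\,dy
\]
and $(1-R)h(x)=\int R(x-y)(h(x)-h(y))\,dy$, together with \eqref{eq:kernels} and the inequality $j^2\ge|j|$ for integers $j$. When $\sigma=2$, note in addition that $\PP(k)$ is at most $C$ times its nearest-neighbor part, because $\sum_{y\in\Z^d}|y|(1+|y|)^{-d-2}<\infty$.
\end{proof}

Let $\omega$ be the convolution of the indicator function of $[-\pi\sqrt n,\pi\sqrt n]$ with the standard Gaussian density, so that $\sum_{j\in\Z}\omega(t-2\pi\sqrt n\,j)=1$. Let $\bar\chi_b$ be the mean of $\chi$ over $b$. Define
\begin{align}
V_b(\chi)&=\frac zn\int_bg(\chi(x))\,dx,\nonumber\\
W(\chi)&=\sum_{l\ge2}\int\mu_l\,g(S_l)+n\sum_{l\ge1}\int(\mu_l^{\delta,w}-\mu_l)e^{iS_l/\sqrt n}\nonumber\\
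&\qquad-\frac\delta4\iint R(x_1-x_2)(\chi(x_1)-\chi(x_2))^2 .\label{eq:W}
\end{align}
For a nonempty set $Y$ of cubes, let $W_Y$ be the part of \eqref{eq:W} in which the set of cubes containing the integration points is exactly $Y$. We write $\doteq$ for equality up to a factor $e^{\theta}$, where $\theta$ is independent of $w$ and $|\theta|\le C_*N$.

\begin{proposition}\label{prop:rep}
Let $\zeta$ be the centered Gaussian field on $\Lambda$ with covariance $\CC$. Then
\begin{equation}\label{eq:rep}
Z_N(\beta,w)\doteq\sum_ke^{-2\pi in\int k-\frac12\langle h,Ah\rangle}\,
\E\Big[e^{-\delta\langle\chi,(1-R)h\rangle}\prod_b\omega(\bar\chi_b)e^{V_b(\chi)}\prod_Ye^{W_Y(\chi)}\Big],
\end{equation}
where $\chi=\zeta-Dh$ and $k$ is summed modulo additive constants.
\end{proposition}

\begin{proof}
Let $\rho=\sum_i\delta_{x_i}$. By \eqref{eq:split}, $n$ times the energy in the exponent equals
\[
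\sum_{i<j}U_\delta(x_i-x_j)+\tfrac12\langle\rho,v_\delta\rho\rangle-\tfrac N2v_\delta(0)-\tfrac{N(N-1)}{2|\Lambda|}\int U_\delta .
\]
The last two terms are at most $C_*N$ in modulus, since $\sigma<d$.

Let $\Phi_0$ be the centered Gaussian field with covariance $v_0$. Diagonalizing in Fourier space and using \eqref{eq:split}, we get
\[
e^{-\langle\rho,v_\delta\rho\rangle/2n}=\det(1+\delta RK)^{1/2}\,\E\,e^{-\frac\delta2\langle\Phi_0,(1-R)\Phi_0\rangle+i\langle\Phi_0,\rho\rangle/\sqrt n}.
\]
The determinant is taken over the nonzero modes, and its logarithm is at most $C_\eta|\Lambda|$ in modulus. We select the term $l=N$ of $\Xi$ by an integral over a constant phase. With $\Phi=\Phi_0+\sqrt n\,\vartheta$ this gives
\[
Z_N\doteq\int_0^{2\pi}d\vartheta\ \E\Big[e^{-\frac\delta2\langle\Phi,(1-R)\Phi\rangle-i\sqrt n\int\Phi}\ \Xi(\Phi/\sqrt n)\Big].
\]

Insert $1=\sum_k\prod_b\omega(\bar\chi_b)$ with $\chi=\Phi-h$, and note that $\Xi(\Phi/\sqrt n)=\Xi(\chi/\sqrt n)$. Because $n|\Lambda|=N$ is an integer, each term is invariant under $(\vartheta,k)\to(\vartheta+2\pi,k+1)$. We may therefore integrate $\vartheta$ over $\R$ and sum $k$ modulo constants. By \eqref{eq:expand}, the quadratic action that remains at $\delta=0$ is $\frac12\SSS$, where
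\begin{equation}\label{eq:action}
\SSS(\Phi,h)=\langle\Phi,\LL\Phi\rangle+\langle\Phi-h,G(\Phi-h)\rangle=\langle\zeta,\CC^{-1}\zeta\rangle+\langle h,GDh\rangle
\end{equation}
and $\zeta=\Phi-\CC Gh$. The shift $\CC Gh$ lies in the Cameron--Martin space, and $\chi=\zeta-Dh$. The change of Gaussian normalization is $\doteq1$, because $\sum_{\xi\ne0}\log(1+\hat G(\xi)/\hat\LL(\xi))\le C_\eta|\Lambda|$ and the zero mode contributes a factor of order $N^{-1/2}$. Finally, expand $\langle\chi+h,(1-R)(\chi+h)\rangle$. Its three terms give the last term of \eqref{eq:W}, the first factor in the expectation, and the $\delta$-dependent part of $A$.
\end{proof}

\section{Contours and Polymers}

\subsection{Contours}

For $0\le j\le J$, group the cubes into nested \emph{boxes of level $j$}, of side $aM^j$. Put $k_0=k$. On a box of level $j+1$, let $k_{j+1}$ be the median of the $M^d$ values which $k_j$ takes on its children. We fix the additive constant in $k$ by $k_J=0$. The \emph{energy} of $k$ is
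\[
\EE(k)=\sum_{j<J}M^{js}\sum_{B\sim B'}|k_j(B)-k_j(B')|,
\]
where the inner sum is over pairs of boxes of level $j$ with a common face.

Let $B^*$ be the union of $B$ with the boxes of the same level which touch it. A box $B$ of level $j+1$ is \emph{active} if $k_j$ is not constant on $B^*$. Let $\AAA(k)$ be the set of active boxes. Two boxes of positive level are \emph{adjacent} if they have the same level and touch, or if one is a child of the other. This defines a graph of degree at most $\Delta_0=3^d+M^d$.

A \emph{contour} is a nonzero $k$, with $k_J=0$, such that $\AAA(k)$ is connected. Two contours are \emph{compatible} if their sets of active boxes are disjoint and not adjacent. The next lemma is proved in the Appendix. It is here that we use $s>0$.

\begin{lemma}\label{lem:contour}
\begin{itemize}
\item[(a)] Summation is a bijection from the sets of pairwise compatible contours onto the functions $k$ with $k_J=0$. The energy is additive over such sets.
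\item[(b)] $c\,\PP(k)\le\EE(k)\le C\,\PP(k)$.
\item[(c)] We have $|\AAA(k)|\le3^d\EE(k)$ and $\|k\|_\infty\le M^d\EE(k)$, and $k$ vanishes outside its active boxes. For $\lambda\ge C$ and a box $B$ of level $j+1$,
\[
\sum_{\text{contours }k:\ B\in\AAA(k)}e^{-\lambda\EE(k)}\le e^{-\lambda M^{js}/2}.
\]
\end{itemize}
\end{lemma}

\subsection{Polymers}

For a field $\chi$ which is regular on each cube, put
\[
\mathcal{D}_b(\chi)=\sum_{1\le|\alpha|\le d}a^{2|\alpha|}\int_b|\partial^\alpha\chi|^2,\qquad
q_b=\int_b\chi^2+\mathcal{D}_b,\qquad Q_b=0.98\int_b\chi^2+6\mathcal{D}_b .
\]
Let $Q_X=\sum_{b\in X}Q_b$. By the Sobolev inequality,
\begin{equation}\label{eq:sob}
\sup_b\chi^2\le Ca^{-d}q_b(\chi).
\end{equation}

\begin{lemma}\label{lem:reg}
For small $\eta$ we have $\sum_bQ_b(\Phi-h)\le0.99\,\SSS(\Phi,h)$ for all $\Phi$ and $h$, and $\E\,Q_b(\zeta)\le1/50$.
\end{lemma}

\begin{proof}
Put $y=\eta^{1/\sigma}|\xi|\ge a|\xi|$. Since $\sigma\le2$ and $m\sigma>2d$, we have $y^2+y^{2d}\le2y^\sigma(1+y^\sigma)^m=2\eta\hat\LL(\xi)$. As $h$ is constant on cubes, it follows that $\sum_b\mathcal{D}_b(\Phi-h)\le C\eta\langle\Phi,\LL\Phi\rangle$. Together with $G\ge1-C\eta$ this proves the first claim. For the second, compare the sum over $\xi\neq0$ with an integral:
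\[
\E\,Q_b(\zeta)\le Ca^d\Big(1+\int_{\R^d}\frac{d\xi}{|\xi|^\sigma(1+\eta|\xi|^\sigma)^{m-2d/\sigma}}\Big)\le Ca^d\eta^{1-d/\sigma}\le C\eta .\qedhere
\]
\end{proof}

The $l$-th derivative $F^{(l)}(\chi)$ of each functional below is a measure on $\Lambda^l$. Put
\[
\|F\|_\chi=\sum_{l\ge0}\frac1{l!}\|F^{(l)}(\chi)\| .
\]
This seminorm is submultiplicative, and $\|e^F\|_\chi\le\exp(\re F(\chi)+\|F\|_\chi-|F(\chi)|)$.

A \emph{polymer} is a nonempty set $X$ of cubes, not necessarily connected. Let $f_b=\omega(\bar\chi_b)e^{V_b}-1$. Expand the product $\prod_b(1+f_b)\prod_Y(1+(e^{W_Y}-1))$, and group the chosen factors into components according to the overlap of their sets of cubes. This gives
\begin{equation}\label{eq:polymers}
\prod_b\omega(\bar\chi_b)e^{V_b}\prod_Ye^{W_Y}=\sum_{\{X_i\}\ \mathrm{disjoint}}\ \prod_iF_{X_i}(\chi).
\end{equation}
The functional $F_X$ is the sum over connected collections with union $X$. It depends on $\chi$ and $w$ only in $X$. Put $\|F_X\|_*=\sup_\chi\|F_X\|_\chi\,e^{-Q_X(\chi)/2}$.

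\begin{lemma}\label{lem:polymer}
For small $\eta$, $\ \sup_b\sum_{X\ni b}e^{3|X|}\|F_X\|_*=o(1)$.
\end{lemma}

\begin{proof}
Put $\kappa=0.01$ and $t_b=1+q_b(\chi)$. For real $S$ we have
\[
|g|\le\min\Big(S^2,\frac{|S|^3}{\sqrt n}\Big),\quad|g'|\le\min\Big(2|S|,\frac{S^2}{\sqrt n}\Big),\quad|g''|\le\min\Big(2,\frac{|S|}{\sqrt n}\Big),
\]
and $|g^{(j)}|\le n^{-1/2}$ for $j\ge3$. Suppose the points $x_1,\dots,x_l$ lie in cubes of $Y$, and let $t=\max_{b\in Y}t_b$. Then \eqref{eq:sob} gives
\begin{equation}\label{eq:gnorm}
\|g(S_l)\|_\chi\le C^la^{-d}\min\big(t,\,C_\eta n^{-1/2}t^{3/2}\big).
\end{equation}

\emph{Step 1: one cube.} We claim that
\begin{equation}\label{eq:fb}
\|f_b\|_\chi\le o(1)\,e^{Q_b/2-\kappa q_b}.
\end{equation}
Let $y$ be the point of $[-\pi\sqrt n,\pi\sqrt n]$ closest to $\bar\chi_b$, and let $\varrho=|\bar\chi_b-y|$. The function $\chi\mapsto\sqrt{2n}\,|\sin(\chi/2\sqrt n)|$ has Lipschitz constant $2^{-1/2}$ and is at least $\sqrt2|y|/\pi$ at $y$. Hence
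\[
n\big(1-\cos(\chi/\sqrt n)\big)\ge\frac{y^2}{\pi^2}-\frac{(\chi-y)^2}2\ge\frac{\chi^2}{2\pi^2}-(\chi-y)^2 .
\]
By the Poincar\'e inequality, $\int_b(\chi-y)^2\le\mathcal{D}_b+a^d\varrho^2$. For small $\eta$ we obtain
\[
\re V_b\le0.46\int_b\chi^2+2\mathcal{D}_b+\tfrac14\varrho^2 .
\]
Moreover $\|V_b\|_\chi-|V_b(\chi)|\le C\int_b(1+|\chi|)$. Cauchy's estimate and the bound $|\omega(t+it')|\le e^{t'^2/2}\omega(t)$ give $\|\omega(\bar\chi_b)\|_\chi\le Ce^{-\varrho^2/4}$. Altogether,
\[
\|f_b\|_\chi\le C\exp\Big(0.47\int_b\chi^2+2\mathcal{D}_b\Big)\le Ce^{Q_b/2-2\kappa q_b}.
\]
This proves \eqref{eq:fb} when $q_b\ge n^{1/6}$. When $q_b<n^{1/6}$, \eqref{eq:gnorm} gives $\|V_b\|_\chi\le C_\eta n^{-1/4}$. Cauchy's estimate for $1-\omega$ gives $\|\omega(\bar\chi_b)-1\|_\chi\le Ce^{-n}$ for large $n$. So \eqref{eq:fb} holds in this case too.

\emph{Step 2: the terms $W_Y$.} We claim that $\|W_Y\|_\chi\le\sum_{b\in Y}\lambda_Y(t_b)$, with increasing functions $\lambda_Y\ge0$ such that, for $t\ge1$,
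\begin{equation}\label{eq:lambda}
\sup_b\sum_{Y\ni b}|Y|e^{5|Y|}\lambda_Y(t)\le\min\big(\tfrac12\kappa t,\ o(1)\,t^{3/2}\big).
\end{equation}
In the first sum of \eqref{eq:W} we have $|Y|\le l$. The integral of $\bar\mu_l$ over the configurations with a point in $b$ is at most $la^dC^l\eta^{l-1}$. By \eqref{eq:gnorm}, this sum contributes at most $C\eta\min(t,C_\eta n^{-1/2}t^{3/2})$ to the left side of \eqref{eq:lambda}. In the second sum, the Schwarz lemma gives $|\mu_l^{\delta,w}-\mu_l|\le2(\delta_1/\delta_0)\bar\mu_l$, and $\|e^{iS_l/\sqrt n}\|_\chi\le e^l$. So the second sum contributes at most $C_*\delta_1$. By \eqref{eq:sob}, the last term contributes at most $C_\eta\delta_1t$. This proves \eqref{eq:lambda}.

\emph{Step 3: summation.} We have
\[
\|e^{W_Y}-1\|_\chi\le\prod_{b\in Y}\big(1+(e^{\lambda_Y(t_b)}-1)\big)-1 .
\]
Expand the right side. In each resulting term of the bound on $\|F_X\|_\chi$, collect for every cube $b$ the factors which involve $t_b$. Call this group the \emph{star} at $b$, and call the union $Z$ of its sets $Y$ the support of the star. The total weight of the stars at $b$ with support $Z$ is
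\[
\varphi_{b,Z}(t_b)=\sum_{\mathcal{Y}}\prod_{Y\in\mathcal{Y}}(e^{\lambda_Y(t_b)}-1),
\]
where $\mathcal{Y}$ runs over the families of sets containing $b$ with union $Z$. Since $\varphi_{b,Z}$ is increasing,
\[
\varphi_{b,Z}(t_b)\le\mathsf s(b,Z)\,e^{\kappa t_b},\qquad\mathsf s(b,Z):=\int_1^\infty\varphi_{b,Z}(t)\,\kappa e^{-\kappa t}dt .
\]
There is at most one star at each cube. In view of \eqref{eq:fb}, $\|F_X\|_*$ is therefore at most $e^{\kappa|X|}$ times a sum over connected collections with union $X$. The members of a collection are stars, of weight $\mathsf s(b,Z)$, and single cubes, of weight $o(1)$.

Fix a cube $b'$. Single out a set $Y\ni b'$ in $\mathcal{Y}$, and use $1+x(e^\lambda-1)\le e^{x\lambda}$ for $x\ge1$. By \eqref{eq:lambda},
\[
\sum_b\sum_{Z\ni b'}e^{5|Z|}\varphi_{b,Z}(t)\le e^{\kappa t/2}\sum_{Y\ni b'}|Y|e^{5|Y|}\lambda_Y(t)\le o(1)\,t^{3/2}e^{\kappa t/2}.
\]
Thus $\sum_b\sum_{Z\ni b'}e^{5|Z|}\mathsf s(b,Z)=o(1)$. Now apply Lemma~\ref{lem:tree} to a spanning tree of each collection. Take for $\mathfrak m$ the weight multiplied by $e^{4|Z|}$, for $\mathsf e$ the indicator of overlap, and $\mathsf a=|Z|$. The lemma follows.
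\end{proof}

\section{Cluster Expansion}

\subsection{The Expansion}

An \emph{object} $\gamma$ is a polymer or a contour. To each object we attach a set of cubes $X_\gamma$, a function $h_\gamma$ and a functional $F_\gamma$. For a polymer $X$ these are $X$, $0$ and $F_X$. For a contour $k$ they are $\emptyset$, $h=2\pi\sqrt n\,k$ and
\[
F_\gamma(\chi)=e^{-2\pi in\int k}\,e^{-\delta\langle\chi,(1-R)h\rangle}.
\]
A polymer \emph{occupies} its cubes, and a contour occupies its active boxes. Cubes and boxes of positive level are both called \emph{sites}, and $|\gamma|$ is the number of sites occupied by $\gamma$. We write $\EE(\gamma)$ for the energy of a contour and put $\EE(\gamma)=0$ for a polymer. Two polymers are compatible if they are disjoint. A polymer and a contour are always compatible.

Let $\gamma_1,\dots,\gamma_r$ be pairwise compatible, and abbreviate their data by $X_i,h_i,F_i$. For $u\in\mathcal{U}_r$, let $\zeta_1,\dots,\zeta_r$ be jointly Gaussian and centered, with covariances $u_{ij}\CC$. Put
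\[
\chi_i=\zeta_i-\sum_ju_{ij}Dh_j,\qquad I(u)=e^{-\frac12\sum_{i,j}u_{ij}\langle h_i,Ah_j\rangle}\ \E\prod_iF_i(\chi_i).
\]
By \eqref{eq:polymers} and Lemma~\ref{lem:contour}(a), the right side of \eqref{eq:rep} is the sum of $I(\mathbf 1)$ over all sets of pairwise compatible objects.

The functionals $F_X$ may grow almost as fast as the Gaussian density decays, and the contours shift the field by large amounts. The next lemma shows that the interpolation does no harm. Put
\[
\bar I(u)=e^{-\frac12\sum_{i,j}u_{ij}\re\langle h_i,Ah_j\rangle}\ \E\exp\sum_i\Big(\tfrac12Q_{X_i}(\chi_i)-(\re\delta)\langle\chi_i,(1-R)h_i\rangle\Big).
\]

\begin{lemma}\label{lem:stab}
For $|\delta|\le10^{-3}$ and all $u\in\mathcal{U}_r$,
\[
\bar I(u)\le\prod_ie^{|X_i|-c_\eta n\EE(\gamma_i)} .
\]
\end{lemma}

\begin{proof}
Write each $Q_{X_i}$ as a sum of squares of linear functionals. By monotone convergence it suffices to keep finitely many of them. Then $e^{Q_{X_i}/2}$ is a Gaussian average of exponentials of real linear functionals $\ell_i$. For fixed $\ell_i$, the expectation of $\exp\sum_i\ell_i(\chi_i)$ is the exponential of an affine function of $u$. By H\"older's inequality, $\log\bar I$ is therefore convex on $\mathcal{U}_r$, and it suffices to bound $\bar I$ at a partition matrix. There $\bar I$ factorizes over the blocks. So we may assume $u=\mathbf 1$.

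Let $h=\sum_ih_i$ and $X=\bigcup_iX_i$. By \eqref{eq:action}, $\bar I(\mathbf 1)$ is a Gaussian integral with exponent
\[
-\tfrac12\SSS(\Phi,h)+\tfrac12Q_X(\chi)-(\re\delta)\Big(\langle\chi,(1-R)h\rangle+\tfrac12\langle h,(1-R)h\rangle\Big),\qquad\chi=\Phi-h .
\]
It equals $\det(1-T)^{-1/2}$ times the exponential of the supremum of this expression over $\Phi$, where $T$ is the operator of the quadratic form $Q_X\circ\CC^{1/2}$.

By Lemma~\ref{lem:reg}, $0\le T\le0.99$ and $\operatorname{Tr}T\le|X|/50$. Hence $\det(1-T)^{-1/2}\le e^{|X|}$. Next, $\|\chi\|_2^2\le2\SSS$, and by Lemma~\ref{lem:ops}(b)
\[
\|(1-R)h\|_2^2\le\langle h,(1-R)h\rangle\le3\SSS .
\]
So the exponent is at most $(-0.5+0.495+4|\delta|)\SSS\le-10^{-3}\SSS$. Finally, Lemmas~\ref{lem:ops} and~\ref{lem:contour} give
\[
\SSS\ge\langle h,GDh\rangle\ge c_\eta n\PP(k)\ge c_\eta n\sum_i\EE(\gamma_i).\qedhere
\]
\end{proof}

The inequalities in this proof have room to spare. The integrand of $\bar I(u)$ is therefore bounded in $L^p$ for some $p>1$, uniformly in $u$. This justifies differentiation under the expectation and shows that $I$ is smooth on $\mathcal{U}_r$. By Gaussian integration by parts, the derivative $\partial/\partial u_{ij}$ inserts the operator
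\begin{equation}\label{eq:edge}
\iint\CC(x-y)\frac{\delta}{\delta\chi_i(x)}\frac{\delta}{\delta\chi_j(y)}-\int Dh_j\frac{\delta}{\delta\chi_i}-\int Dh_i\frac{\delta}{\delta\chi_j}-\langle h_i,Ah_j\rangle .
\end{equation}

A \emph{cluster} $\mathfrak c$ is a nonempty set of pairwise compatible objects. Let $|\mathfrak c|=\sum_{\gamma\in\mathfrak c}|\gamma|$. The activity of $\mathfrak c$ is
\[
\Theta(\mathfrak c)=\sum_{\mathfrak{T}\ \mathrm{tree\ on}\ \mathfrak c}\int_{[0,1]^{\mathfrak{T}}}dt\ (\partial_{\mathfrak{T}}I)(u(\mathfrak{T},t)).
\]
The key estimate is
\begin{equation}\label{eq:key}
\Gamma:=\sup_{\text{sites }x}\ \sum_{\mathfrak c\text{ occupying }x}|\Theta(\mathfrak c)|\,e^{|\mathfrak c|}\le\frac1{1+\Delta_0}.
\end{equation}

\begin{proposition}\label{prop:exp}
Suppose that \eqref{eq:key} holds for all $N\ge n$ and all $|\delta|,\|w\|_\infty\le\delta_1$. Then \eqref{eq:main1} and \eqref{eq:main2} hold.
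\end{proposition}

\begin{proof}
Apply \eqref{eq:bkar} to each $I(\mathbf 1)$. Between different trees of a forest $u_{ij}=0$, so each term factorizes over its trees. Hence
\[
Z_N(\beta,w)\doteq\sum_{\{\mathfrak c_i\}}\prod_i\Theta(\mathfrak c_i),
\]
where the sum is over sets of clusters whose objects are all pairwise compatible. The sum converges absolutely by \eqref{eq:key}. Compatibility depends only on the occupied sites. Adding the activities of clusters with the same sites, we obtain a finite hard-core gas.

By \eqref{eq:key}, the sum of $|\Theta(\mathfrak c')|e^{|\mathfrak c'|}$ over all $\mathfrak c'$ incompatible with a given $\mathfrak c$ is at most $|\mathfrak c|$. This is the condition of Koteck\'y and Preiss \cite{KP}. Their theorem states that the partition function of the gas is then the exponential of a sum of terms indexed by families which are connected through incompatibility. Each term depends only on the activities in its family. The terms incompatible with a given site have total modulus at most one.

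There are at most $C_*N$ sites, which proves \eqref{eq:main1}. The activity $\Theta(\mathfrak c)$ depends on $w$ only in the cubes occupied by $\mathfrak c$, and a ball of radius one in the original units meets at most $C_*$ cubes. This proves \eqref{eq:main2}.
\end{proof}

\subsection{Proof of the Key Estimate}\label{sec:key}

We show that $\Gamma=o(1)$. Apply the operators \eqref{eq:edge} for the edges of a tree $\mathfrak{T}$, and split each integral into cubes.

Suppose that a polymer functional $F_X$ is differentiated $l_b$ times in the cube $b$, and let $l=\sum_bl_b$. The measure $F_X^{(l)}$ is symmetric. Its total variation on the relevant product of cubes is therefore at most
\[
\|F_X\|_\chi\prod_{b\in X}l_b!\ \le\ \|F_X\|_*\,e^{Q_X(\chi)/2}\int_{[0,\infty)^X}\prod_{b\in X}\tau_b^{l_b}e^{-\tau_b}d\tau_b .
\]
From now on we regard $\tau$ as part of the polymer. For a contour, each derivative in the cube $b$ costs a factor of at most $\sup_b|(1-R)h_\gamma|$. Accordingly, define
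\[
\mathsf p_\gamma(b)=\begin{cases}\tau_b\,1_{b\in X}&\text{for a polymer }(X,\tau),\\
\sup_b\big(|(1-R)h_\gamma|+|Dh_\gamma|+|Ah_\gamma|\big)&\text{for a contour},\end{cases}
\]
and put $\bar{\mathsf p}_\gamma(b)=\mathsf p_\gamma(b)+|h_\gamma(b)|$. An edge from a parent $\gamma$ to a child $\gamma'$ then costs at most
\[
\mathsf e(\gamma,\gamma')=\sum_{b,b'}\mathsf p_\gamma(b)\big(\mathsf c(b,b')+2\cdot1_{b=b'}\big)\bar{\mathsf p}_{\gamma'}(b').
\]
What remains of the expectation is at most $\bar I(u(\mathfrak{T},t))$. By \eqref{eq:convex}, Lemma~\ref{lem:stab} applies to it.

Let $\mathfrak m$ be the measure which gives the weight $\|F_X\|_*e^{2|X|}e^{-\sum_b\tau_b}d\tau$ to a polymer and the weight $e^{|\gamma|-c_\eta n\EE(\gamma)}$ to a contour, with $c_\eta$ from Lemma~\ref{lem:stab}. Root each tree at the object which occupies $x$, and drop the compatibility constraint. We obtain
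\begin{equation}\label{eq:treesum}
\Gamma\le\sup_x\int_{\gamma_1\text{ occupying }x}d\mathfrak m(\gamma_1)\sum_{r\ge1}\frac1{(r-1)!}\sum_{\mathfrak{T}}\int\prod_{(i,j)\in\mathfrak{T}}\mathsf e(\gamma_i,\gamma_j)\prod_{j=2}^rd\mathfrak m(\gamma_j).
\end{equation}

Choose $\mathsf a(\gamma)=\frac12\sum_b\tau_b$ for a polymer and $\mathsf a(\gamma)=\sqrt n\,\EE(\gamma)$ for a contour. By \eqref{eq:amalgam}, Lemma~\ref{lem:ops}(b),(c) and Lemma~\ref{lem:contour}(b), every object satisfies
\begin{equation}\label{eq:profile}
\sum_b\mathsf p_\gamma(b)\le C_\eta\,\mathsf a(\gamma).
\end{equation}
We claim that
\begin{equation}\label{eq:small}
\sup_b\int\bar{\mathsf p}_\gamma(b)\,e^{\mathsf a(\gamma)}d\mathfrak m(\gamma)=o(1),\qquad\sup_x\int_{\gamma\text{ occupying }x}e^{\mathsf a(\gamma)}d\mathfrak m(\gamma)=o(1).
\end{equation}

For polymers, the integrals over $\tau$ give at most $2^{|X|+1}$, and Lemma~\ref{lem:polymer} applies.

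For contours and large $n$, we have $e^{\mathsf a(\gamma)}\mathfrak m(\gamma)\le e^{-2\lambda\EE(\gamma)}$ with $\lambda=c_\eta n/4$. The second bound in \eqref{eq:small} thus follows from Lemma~\ref{lem:contour}(c). For the first, recall that $1-R$, $D$ and $A$ are convolutions with measures of bounded total variation. Hence
\[
\bar{\mathsf p}_\gamma(b)\le\sqrt n\sum_{b'}\mathsf j(b,b')|k_\gamma(b')|,\qquad\sum_{b'}\mathsf j(b,b')\le C,
\]
with $\mathsf j$ independent of $\gamma$. A cube lies in exactly one box of each level, so by Lemma~\ref{lem:contour}(c)
\[
\sqrt n\sum_\gamma|k_\gamma(b')|\,e^{-2\lambda\EE(\gamma)}\le C\sqrt n\sum_{j\ge0}e^{-\lambda M^{js}/2}=o(1).
\]
This proves \eqref{eq:small}.

Lemma~\ref{lem:ops}(a), \eqref{eq:profile} and the first bound in \eqref{eq:small} give
\[
\int\mathsf e(\gamma,\gamma')e^{\mathsf a(\gamma')}d\mathfrak m(\gamma')\le o(1)\,\mathsf a(\gamma)\le\mathsf a(\gamma).
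\]
So Lemma~\ref{lem:tree} applies to \eqref{eq:treesum}, and the second bound in \eqref{eq:small} yields $\Gamma=o(1)$.

Thus, with $\eta$ fixed in terms of $d$ and $s$, there is $n_0$ such that \eqref{eq:key} holds for every $n>n_0$, provided $\delta_1$ is small depending on $n$. Theorem~\ref{thm:main} follows with $\beta_0=n_0^{-\sigma/d}/c_{d,s}$. \qed

\section{The Free Energy and the Correlations}\label{sec:cor}

We prove Theorem~\ref{thm:cor}. Fix $\beta_*\in(0,\beta_0)$. By \eqref{eq:main1}, $N^{-1}\log Z_N(\beta,0)$ has an analytic branch on the disc $|\beta-\beta_*|<\epsilon_*$ which is real at $\beta_*$. Its real part is bounded by $C_*$ in modulus. By the Borel--Carath\'eodory inequality these functions form a normal family. Any limit on the real axis is therefore analytic near $\beta_*$. This proves (a).

For (b) take $\beta=\beta_*$. On the set $|\lambda|,|\lambda'|<\epsilon_*/2$ consider the analytic function
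\[
H(\lambda,\lambda')=\log\frac{Z_N(\beta,\lambda g_0+\lambda'g)}{Z_N(\beta,\lambda'g)},\qquad H(0,\lambda')=0 .
\]
By \eqref{eq:main2}, $\re H\le C_*$. The Borel--Carath\'eodory inequality gives $|\partial_\lambda H(0,\lambda')|\le4C_*/\epsilon_*$. The cumulant in question is $\partial_{\lambda'}^l\partial_\lambda H(0,0)$, so Cauchy's estimate gives the stated bound.

Now cut the torus into at most $CN$ pieces, each contained in a ball of radius one, and sum the case $l=1$ over the pieces. This gives $\operatorname{Var}\mathcal{N}(g)\le C_\beta N$ for real $g$ with $|g|\le1$. Take $g=\cos(\xi\cdot x)$ and $g=\sin(\xi\cdot x)$. By translation invariance $\mathcal{N}(g)$ then has mean zero, and the bound on the structure factor follows. \qed

\section*{Appendix}

We prove Lemma~\ref{lem:contour}. Define the \emph{increments} $\nu_j=k_j-k_{j+1}$ for $0\le j<J$. On each box of level $j+1$, the increment $\nu_j$ takes $M^d$ integer values with median zero. Conversely, every family with this property comes from exactly one $k$ with $k_J=0$, namely $k_j=\sum_{i\ge j}\nu_i$. If $\nu_j$ does not vanish on a box of level $j+1$, then that box is active.

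\medskip\noindent\emph{Part (a).} Suppose that $k^1,\dots,k^r$ have disjoint sets of active boxes, and let $k$ be their sum. On each box at most one of them has a nonzero increment. So the increments add, and $k_j=\sum_ik^i_j$. On each $B^*$ of level $j+1$, at most one $k_j^i$ is non-constant. Hence $\AAA(k)=\bigcup_i\AAA(k^i)$. The energy is additive, because every pair of neighboring boxes of level $j$ lies in some such $B^*$. This proves additivity and injectivity.

For surjectivity, let $\mathcal{K}$ be a component of $\AAA(k)$. Let $k'$ have the increments of $k$ on the boxes of $\mathcal{K}$, and zero increments elsewhere. The functions $k'$ belonging to the different components add up to $k$. It remains to show that $\AAA(k')=\mathcal{K}$. This follows from the statement below, which we prove by downward induction on $j$.

\begin{quote}
Let $B$ have level $j+1$. If $B\in\mathcal{K}$, then $k'_j-k_j$ is constant on $B^*$. If $B\notin\mathcal{K}$, then $k_j'$ is constant on $B^*$.
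\end{quote}

Let $\hat B$ be the parent of $B$, so that $B^*\subset\hat B^*$. If $j+1=J$ there is no parent, and we use $k_J=k_J'=0$ in place of the induction hypothesis. There are three cases.
\begin{itemize}
\item $B\in\mathcal{K}$. All active boxes of level $j+1$ in $B^*$ belong to $\mathcal{K}$, so $\nu_j'=\nu_j$ on $B^*$. The box $\hat B$ is either in $\mathcal{K}$ or inactive. In both cases $k'_{j+1}-k_{j+1}$ is constant on $\hat B^*$.
\item $B$ is active but not in $\mathcal{K}$. Then $\nu_j'=0$ on $B^*$. Also $\hat B\notin\mathcal{K}$, so $k'_{j+1}$ is constant on $\hat B^*$.
\item $B$ is inactive. Then $\nu_j=\nu_j'=0$ on $B^*$, and $k_{j+1}$ is constant there. By induction one of $k'_{j+1}$ and $k'_{j+1}-k_{j+1}$ is constant on $\hat B^*$. So $k'_{j+1}$ is constant on $B^*$.
\end{itemize}
In each case the statement follows from $k_j'=k'_{j+1}+\nu_j'$.

\medskip\noindent\emph{Part (c).} An active box $B$ of level $j+1$ has a jump of $k_j$ inside $B^*$, and each jump accounts for at most $3^d$ such boxes. Hence $\EE(k)\ge M^{js}$ if there is such a box, and $|\AAA(k)|\le3^d\EE(k)$. On a box of level $j+1$, $|\nu_j|$ is at most the sum of the jumps of $k_j$ inside that box. Therefore
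\begin{equation}\tag{A.1}\label{eq:incr}
\sum_jM^{js}\sum_{B\text{ of level }j}|\nu_j(B)|\le M^d\EE(k).
\end{equation}
The statements about the size and the support of $k$ follow from $k=\sum_j\nu_j$.

A contour is determined by its set of active boxes and by $M^d$ integers for each of them. There are at most $\Delta_0^{2l}$ connected sets of $l$ boxes which contain a given box. For a contour with an active box of level $j+1$,
\[
\EE\ge\frac{M^{js}}2+\frac{|\AAA|}{4\cdot3^d}+\frac1{4M^d}\sum_{i,B}|\nu_i(B)| .
\]
So the sum in (c) is at most
\[
e^{-\lambda M^{js}/2}\sum_{l\ge1}\Big[\Delta_0^2\,e^{-\lambda/(4\cdot3^d)}\Big(\sum_{\nu\in\Z}e^{-\lambda|\nu|/(4M^d)}\Big)^{M^d}\Big]^l .
\]
For large $\lambda$ the series is at most one.

\medskip\noindent\emph{Part (b).} Consider the pairs of cubes with $M^{j-1}\le|b-b'|<M^j$, where $1\le j\le J$. Insert $k_j(b)$ and $k_j(b')$ and use the triangle inequality. Since $d-\sigma=s$, these pairs contribute to $\PP(k)$ at most
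\[
CM^{-j\sigma}\sum_b|k(b)-k_j(b)|+CM^{js}\sum_{B\sim B'}|k_j(B)-k_j(B')| .
\]
Moreover,
\[
\sum_b|k(b)-k_j(b)|\le\sum_{i<j}M^{i\sigma}M^{is}\sum_{B\text{ of level }i}|\nu_i(B)| .
\]
Summing over $j$ and using \eqref{eq:incr}, we get $\PP\le C\EE$.

For the converse, let $B$ have level $j$. Write $\bar k(B)$ for the mean of $k$ on $B$, and put
\[
O(B)=M^{-2jd}\sum_{b,b'\subset B^*}|k(b)-k(b')|,\qquad e(B)=|k_j(B)-\bar k(B)| .
\]
Let $O_j=M^{js}\sum_BO(B)$ and $e_j=M^{js}\sum_Be(B)$, with the sums over level $j$. A pair $b,b'$ occurs in $O_j$ at most $3^d$ times, and only if $3M^j>|b-b'|$. Since $s-2d=-d-\sigma$, it follows that $\sum_jO_j\le C\PP$.

At least half of the members of a list are as far from a given number as their median is. So for a box $B$ of level $j+1$ with children $B'$,
\[
e(B)\le2M^{-d}\sum_{B'}|k_j(B')-\bar k(B)|\le2M^{-d}\sum_{B'}e(B')+2O(B).
\]
Thus $e_{j+1}\le2M^{-\sigma}e_j+2O_{j+1}$. As $e_0=0$ and $M^\sigma\ge4$, we obtain $\sum_je_j\le4\sum_jO_j$. Finally, for $B\sim B'$ of level $j$,
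\[
|k_j(B)-k_j(B')|\le e(B)+e(B')+O(B).
\]
Therefore $\EE\le C\sum_j(e_j+O_j)\le C\PP$. \qed

\end{document}
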